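\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}

\title[Strata of moduli spaces of stable curves in large genus]
{Stable graphs, strata of moduli spaces of stable curves and their large genus asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic number of strata of the Deligne--Mumford compactification $\Mbar_{g,n}$ as $g\to+\infty$. Equivalently, we count isomorphism classes of stable graphs, or cells of the moduli space of tropical curves. The formula is explicit and uniform over all $n\ge 0$. For $n=0$ it reads $27.19\ldots\cdot(g-2)!\cdot(3.1037\ldots)^{g-1}$.

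We also count the strata of $\Mbar_g$ of each dimension $d\le(2-\varepsilon)g$. In particular, the dimension of a random stratum satisfies a Gaussian local limit theorem centered at $0.5501\ldots\cdot g$.

Finally, we describe a random stable graph of large genus. With probability tending to one its vertices have genus at most one and its automorphism group is an elementary abelian $2$-group. The number of vertices of genus one and the rank of this group tend to independent Poisson variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of results}

\subsection{Stable graphs and strata}

The moduli space $\Mbar_{g,n}$ of stable curves is stratified by the topological type of the curve. This type is recorded by the dual graph.

A \textit{graph} consists of finitely many vertices $v$, each carrying a genus $g_v\ge0$, and finitely many half-edges attached to them. Some half-edges are paired into edges; loops and multiple edges are allowed. The remaining half-edges are \textit{legs}, labeled by $1,\dots,n$. Isomorphisms act on vertices and half-edges and preserve genera and labels. In particular, reversing a loop is a nontrivial automorphism.

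A vertex with $n_v$ half-edges is \textit{stable} if $2g_v-2+n_v>0$, and a graph is stable if all its vertices are. The genus of a connected graph $\Gamma$ is $b_1(\Gamma)+\sum g_v$. Let $\cG_{g,n}$ be the set of isomorphism classes of connected stable graphs of genus $g$ with $n$ legs.

The set $\cG_{g,n}$ indexes the strata of $\Mbar_{g,n}$, and the codimension of a stratum is the number of edges $|E(\Gamma)|$. The same set indexes the cells of the moduli space of tropical curves~\cite{BMV,Caporaso}. Computer enumeration by S.~Maggiolo and N.~Pagani~\cite{MP}, see also~\cite{Chan}, gives
$$
|\cG_{g,0}|=7,\ 42,\ 379,\ 4555,\ 69808,\ 1281678
\qquad\text{for } g=2,\dots,7 .
$$
We determine how these numbers grow.

\subsection{Formula for the number of strata}

Let $\tau=1.256431\ldots$ be the positive root of $e^\tau=1+2\tau$. For $0<\xi\le\tau$ put
\begin{equation}
\label{eq:param:I}
u=\frac{2\xi}{e^\xi-1},\quad
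\eta=2\log u+1-u,\quad
A=\xi(u+\xi-2),\quad
\theta=\frac{\eta}{u+\xi-2}.
\end{equation}
As $\xi$ grows, $u$ decreases from $2$ to $1$ and $\eta$ decreases from $\rho:=2\log2-1$ to $0$, while $u+\xi-2=\xi\coth(\xi/2)-2$ increases from $0$. Thus $\xi\mapsto\theta$ is a bijection from $(0,\tau]$ onto $[0,+\infty)$.

\begin{Theorem}
\label{th:main}
Define $\xi$ by $\theta=n/(g-1)$. As $g\to+\infty$, uniformly over all $n\ge0$,
\begin{equation}
\label{eq:main}
|\cG_{g,n}|\sim
\frac{(g-2)!}{2\pi A^{g-1}}\cdot
\left(\frac{n}{e\eta}\right)^{n}\cdot
\frac{(2-u)\,e^{2\xi+u\xi+\xi^2}}
{\sqrt{(1+\theta)(2-u)(u+2\xi-2)-2\eta}}\,.
\end{equation}
For $n=0$ the middle factor is equal to $1$.
\end{Theorem}

\begin{Corollary}
\label{cor:fixed:n}
If $g\to+\infty$ and $n=o(\sqrt g)$, then
\begin{equation}
\label{eq:fixed:n}
|\cG_{g,n}|\sim
\frac{e^{3\tau+\tau^2}}{2\pi\sqrt{2\tau-1}}\cdot
\frac{(g-2)!}{(\tau^2-\tau)^{g-1}}\cdot
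\left(\frac{g}{\tau-1}\right)^n .
\end{equation}
\end{Corollary}

The first factor is $27.19\ldots$, and $1/(\tau^2-\tau)=3.1037\ldots$.

\begin{Remark}
Exact generating functions for sums over stable graphs with automorphisms were given by E.~Getzler and M.~Kapranov~\cite{GK}, G.~Bini and J.~Harer~\cite{BH}, and S.~Kannan and T.~D.~Song~\cite{KS}. Recently Q.~Kong, X.-L.~Liu and J.~Wang bounded $|\cG_{g,0}|$ in their count of singular fibers~\cite[Theorem~3.3]{KLW}. To our knowledge no asymptotic formula was known, even for $n=0$.

The regime not covered by Theorem~\ref{th:main} is standard. For fixed $g\ge2$ and $n\to+\infty$, singularity analysis of the finite sum in Lemma~\ref{lm:core} gives $|\cG_{g,n}|\sim c_g\,n!\,n^{(3g-5)/2}\rho^{-n}$.
\end{Remark}

\begin{Remark}
When graphs are weighted by $1/|\Aut\Gamma|$, asymptotics of this shape come from a saddle point of a formal Gaussian integral; see M.~Borinsky~\cite{Borinsky}. Here every graph has weight one, and automorphisms change the constant. A similar effect was found by M.~Borinsky and K.~Vogtmann~\cite{BV} for the Euler characteristic of $\operatorname{Out}(F_n)$. A classical formula which is uniform in two parameters is the count of labeled connected graphs by E.~Bender, E.~R.~Canfield and B.~McKay~\cite{BCM}.
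\end{Remark}

\subsection{Strata of given dimension}

Let $\cG_g^d\subset\cG_{g,0}$ be the set of graphs with $3g-3-d$ edges. It indexes the $d$-dimensional strata of $\Mbar_g$. Put $\varphi(t)=e^t-1-t-t^2/2$. In this subsection the letters $\eta,A,\theta$ denote the following functions of $t>0$:
\begin{equation}
\label{eq:param:II}
\mu=\frac{t\varphi'}{\varphi},\quad
\nu=\frac{t\varphi''}{\varphi'},\quad
\eta=\frac{\varphi'}{t},\quad
A=\frac{t\varphi'-2\varphi}{2\eta^3},\quad
\theta=\frac{2(\mu-3)}{\mu-2}.
\end{equation}
The function $\mu$ increases from $3$ to $+\infty$, so $\theta$ increases from $0$ to $2$.

\begin{Theorem}
\label{th:dimension}
Fix $\varepsilon>0$ and define $t$ by $\theta=d/(g-1)$. As $g\to+\infty$, uniformly for $0\le d\le(2-\varepsilon)g$,
$$
|\cG_g^d|\sim
\frac{(g-2)!}{2\pi A^{g-1}}\cdot
\frac1{d!}\left(\frac{d}{e\eta}\right)^{d}
\exp\left(e^t-1+\frac\nu2+\frac{\nu^2}4\right)
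\sqrt{\frac{(\mu-2)(\mu-3)}{\mu(1+\nu-\mu)}}\,.
$$
For $d=0$ the right-hand side means $\frac{e^2}{2\pi}(g-2)!\,(3/2)^{g-1}$, its limit at $t=0$.
\end{Theorem}

\begin{Corollary}
\label{cor:gauss}
Let
$$
\theta_0=\frac{5\tau-6}{2\tau-2}=0.5501\ldots,\qquad
V=\frac{\tau(2+\tau-2\tau^2)}{4(\tau-1)^2(2\tau-1)}=0.313\ldots
$$
If $g\to+\infty$ and $d=\theta_0g+O(\sqrt g)$, then
$$
\frac{|\cG_g^d|}{|\cG_{g,0}|}\sim
\frac1{\sqrt{2\pi Vg}}\exp\left(-\frac{(d-\theta_0g)^2}{2Vg}\right).
$$
\end{Corollary}

\begin{Remark}
The numbers $|\cG_g^d|$ form the $f$-vector of the tropical moduli space, computed by M.~Chan~\cite{Chan} for $g\le5$. The case $d=0$ counts unlabeled cubic multigraphs; for simple regular graphs the analogous count is due to B.~Bollob\'as~\cite{Bollobas}. We do not treat dimensions $d>(2-\varepsilon)g$. By Corollary~\ref{cor:gauss}, for $\varepsilon\le 1$ they carry a vanishing proportion of the strata.
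\end{Remark}

\subsection{Random stable graphs of large genus}

\begin{Theorem}
\label{th:random}
Let $g\to+\infty$ and $n/g\to\theta\in[0,+\infty]$. Define $\xi$ and $u$ by~\eqref{eq:param:I}, with $\xi=0$ and $u=2$ if $\theta=+\infty$. Choose $\Gamma$ uniformly in $\cG_{g,n}$.

With probability tending to $1$, no vertex of $\Gamma$ has genus greater than one, and $\Aut\Gamma\simeq(\Z/2\Z)^{N_{\mathit{sym}}}$ for some $N_{\mathit{sym}}$. Let $N_{\mathit{ell}}$ be the number of vertices of genus one. The pair $(N_{\mathit{ell}},N_{\mathit{sym}})$ converges in law to a pair of independent Poisson variables with means $2\xi$ and $2\xi(u+\xi)$.
\end{Theorem}

For example, the proportion of strata of $\Mbar_g$ whose curves have only rational components tends to $e^{-2\tau}=0.081\ldots$. The proportion of graphs in $\cG_{g,0}$ with no nontrivial automorphism tends to $e^{-2\tau-2\tau^2}=0.0034\ldots$.

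\subsection{Structure of the paper}

In Section~\ref{s:exact} we write both counts as sums over graphs without legs endowed with an automorphism. We separate the part of the graph which is moved or has positive genus, and we sum over the rest exactly. In Section~\ref{s:coefficients} we extract coefficients from the resulting formula by a local limit theorem which is uniform in $n/g$. The results stated above are deduced in Section~\ref{s:proofs}. Appendix~\ref{a:genus:two} works out the exact formula in genus two.

\section{An exact formula}
\label{s:exact}

From now on $k=g-1\ge1$. For a graph $\Gamma$ without legs, possibly disconnected, put
$$
\kappa_v=g_v-1+\frac{n_v}2,\qquad
k(\Gamma)=\sum_v\kappa_v=|E(\Gamma)|-|V(\Gamma)|+\sum_v g_v .
$$
A vertex is stable if and only if $\kappa_v\ge\frac12$. A connected graph has genus $k(\Gamma)+1$. Sums over graphs are taken over isomorphism classes.

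\subsection{Forgetting the legs}

The reduction in this subsection is standard. It goes back to E.~M.~Wright~\cite{Wright}; for stable graphs compare~\cite{KS,CK}.

A \textit{branch} is either a leg, or an edge leading to a vertex of genus zero which carries a set of at least two branches. The exponential generating function $z(y)$ of branches, counted by legs, satisfies $z=y+e^z-1-z$. Sets of branches are counted by $U(y)=e^{z(y)}$, and sequences of nonempty sets of branches by $p(y)=1/(2-U(y))$. We have
\begin{equation}
\label{eq:U}
y=2\log U+1-U,\qquad U'=\frac{U}{2-U}.
\end{equation}

Let $\Gamma$ be a stable graph without legs. A \textit{decoration} of $\Gamma$ attaches a set of branches to each vertex, subdivides each edge by any number of new vertices of genus zero, and attaches a nonempty set of branches to each new vertex. All legs together are labeled by $1,\dots,n$. Let $w(\Gamma)$ be the exponential generating function of the orbits of $\Aut\Gamma$ on decorations.

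For $\sigma\in\Aut\Gamma$ we call an edge \textit{fixed} if $\sigma$ fixes both its half-edges, and \textit{reversed} if $\sigma$ exchanges them. Let $\mathrm v(\sigma)$, $\mathrm f(\sigma)$, $\mathrm r(\sigma)$ be the numbers of fixed vertices, fixed edges and reversed edges.

\begin{Lemma}
\label{lm:core}
For $g\ge2$ one has $\sum_n|\cG_{g,n}|\,y^n/n!=\sum_{\Gamma\in\cG_{g,0}}w(\Gamma)$. For any stable graph without legs,
\begin{equation}
\label{eq:burnside}
w(\Gamma)=\frac1{|\Aut\Gamma|}\sum_{\sigma\in\Aut\Gamma}
U^{\mathrm v(\sigma)+\mathrm r(\sigma)}\,p^{\mathrm f(\sigma)} .
\end{equation}
\end{Lemma}

\begin{proof}
Take a graph in $\cG_{g,n}$. Delete the legs, repeatedly delete univalent vertices of genus zero with their edges, and then smooth the bivalent vertices of genus zero. Since $g\ge2$, the result is a graph in $\cG_{g,0}$, called the \textit{core}. By stability, the original graph is a decoration of its core. Conversely, every decoration gives a stable graph with that core. The construction is canonical, so two decorations give isomorphic graphs exactly when they lie in one orbit.

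Formula~\eqref{eq:burnside} is Burnside's lemma. Since legs are labeled, a decoration is fixed by $\sigma$ exactly when it is supported on fixed vertices, fixed edges and reversed edges, and each reversed edge carries at most one new vertex. These contribute the factors $U$, $p$ and $1+(U-1)=U$ respectively.
\end{proof}

We treat the two counting problems together.
\begin{itemize}
\item In \textit{Case I} the weight $w(\Gamma)$ is given by~\eqref{eq:burnside}.
\item In \textit{Case II} we put instead $w(\Gamma)=y^{3k(\Gamma)-|E(\Gamma)|}$, which we regard as the average of a constant over $\sigma\in\Aut\Gamma$.
\end{itemize}
Let $T_k(y)$ be the sum of $w(\Gamma)$ over all stable graphs without legs with $k(\Gamma)=k$, and let $S_k(y)$ be the sum over the connected ones. Then
\begin{equation}
\label{eq:coefficients}
|\cG_{g,n}|=n!\,[y^n]S_k\ \text{ in Case I},\qquad
|\cG_g^d|=[y^d]S_k\ \text{ in Case II}.
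\end{equation}
Since $\Aut(\Gamma_1\sqcup\Gamma_2)$ contains $\Aut\Gamma_1\times\Aut\Gamma_2$, in both cases $w(\Gamma_1\sqcup\Gamma_2)\le w(\Gamma_1)w(\Gamma_2)$ coefficientwise. Hence, coefficientwise,
\begin{equation}
\label{eq:disconnected}
0\le T_k-S_k\le\sum_{1\le j\le k/2}T_j\,T_{k-j}.
\end{equation}

\subsection{The exceptional part of a graph with an automorphism}

Let $\Gamma$ be a stable graph without legs and let $\sigma\in\Aut\Gamma$. A vertex is \textit{ordinary} if it has genus zero and $\sigma$ fixes all its half-edges. Delete all fixed edges and all ordinary vertices. The remaining graph $H$, with the restriction of $\sigma$, is the \textit{exceptional part} of $(\Gamma,\sigma)$. It may be empty.

A moved vertex keeps all its half-edges in $H$. A fixed vertex keeps either none or at least two. Thus $(H,\sigma)$ has the following two properties, and we call any pair with these properties \textit{admissible}:
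\begin{itemize}
\item $\sigma$ fixes no half-edge of $H$;
\item every vertex is either stable in $H$, or is fixed by $\sigma$ and has $(g_v,n_v)=(0,2)$ or $(1,0)$ in $H$.
\end{itemize}
Vertices of the last two types have $\kappa_v=0$; we call them \textit{semistable}. Let $v_0$ be their number, let $v_1$ be the number of fixed stable vertices of $H$, and put
$$
F_H(x)=(e^x-1)^{v_0}e^{v_1x},\qquad
\psi(x)=\frac{2\varphi(x)}{x^2}=\frac x3+\frac{x^2}{12}+\cdots .
$$
Define series $Q$, $J$, $W_H$ in $x,y$ by the table
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&Q&J&W_H\\ \hline
\text{Case I}&U(y)\big(1+\psi(x)\big)-1&\big(1-Up\,\psi(x)\big)^{-1/2}&U^{v_0+v_1+\mathrm r(\sigma)}F_H(x)\\
\text{Case II}&\psi(xy)/y&(1-Q)^{-1/2}&y^{3k(H)-|E(H)|}F_H(xy)
\end{array}
$$
and put
$$
P=\frac1{1-Q},\qquad
R_m=\sum_{\substack{(H,\sigma)\text{ admissible}\\ k(H)=m}}
\frac{W_H}{|\Aut(H,\sigma)|},
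$$
where $\Aut(H,\sigma)$ is the centralizer of $\sigma$ in $\Aut H$.

All these are power series with nonnegative coefficients. In Case II this follows from $3k(H)-|E(H)|=\sum_v(3g_v-3+n_v)$. The only negative terms of this sum are the terms $-1$ of the vertices of type $(0,2)$, and each is compensated by a factor $e^{xy}-1$.

\begin{Proposition}
\label{pr:exact}
In both cases $T_k=\sum_{m=0}^kT_{k,m}$, where
\begin{equation}
\label{eq:exact}
T_{k,m}=(2j-1)!!\;[x^{2j}]\,R_m\,J\,P^{j},\qquad j=k-m,
\end{equation}
is the contribution of the pairs $(\Gamma,\sigma)$ whose exceptional part has $k(H)=m$.
\end{Proposition}

\begin{proof}
Grouping automorphisms into conjugacy classes, we write $T_k$ as a sum over pairs $(\Gamma,\sigma)$ with factors $1/|\Aut(\Gamma,\sigma)|$. Fix an admissible $(H,\sigma)$ with $k(H)=m$. If $\Gamma$ has this exceptional part and $N$ ordinary vertices, then it has $f=N+j$ fixed edges. The inequality $2f\ge3N$ shows that $j\ge0$.

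To build $\Gamma$, distribute $2f$ labeled half-edges among $N$ labeled new vertices and the fixed vertices of $H$, and then pair them. Stability means that each new vertex receives at least three half-edges and each semistable vertex at least one. There are $(2f-1)!!\,(2f)!\,[x^{2f}]\varphi^NF_H$ such configurations. The group $\Aut(H,\sigma)\times\mathfrak S_N\times\mathfrak S_{2f}$ acts on them. Its orbits are the classes of pairs $(\Gamma,\sigma)$, and its stabilizers are the groups $\Aut(\Gamma,\sigma)$.

Regard $U$ and $p$ as independent variables. The sum of $U^Np^f/|\Aut(\Gamma,\sigma)|$ over the pairs with exceptional part $(H,\sigma)$ is therefore $1/|\Aut(H,\sigma)|$ times
\begin{multline*}
\sum_{N\ge0}\frac{(2N+2j-1)!!}{N!}\,U^Np^{N+j}\,[x^{2N+2j}]\varphi^NF_H\\
=(2j-1)!!\;p^j\,[x^{2j}]\,F_H\cdot(1-Up\,\psi)^{-j-1/2}.
\end{multline*}
The equality is the binomial series, because
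$$
(2N+2j-1)!!=(2j-1)!!\,2^N\prod_{i=0}^{N-1}\left(j+\tfrac12+i\right).
$$

In Case I multiply by $U^{v_0+v_1+\mathrm r(\sigma)}$ and use $p/(1-Up\psi)=P$. In Case II take $U=1$ and $p=1/y$, multiply by $y^{3j}y^{3m-|E(H)|}$, and use $y^{2j}[x^{2j}]G(x)=[x^{2j}]G(xy)$. Summing over $(H,\sigma)$ gives~\eqref{eq:exact}.
\end{proof}

\subsection{Counting exceptional parts}

Suppose that an edge of $H$ joins two distinct semistable vertices. Both are fixed, so $\sigma$ sends this edge to a second edge joining them, and the two edges form a component. It follows that there are three kinds of components without stable vertices:
\begin{enumerate}
\item an isolated vertex of genus one;
\item a vertex of genus zero with a reversed loop;
\item two vertices of genus zero joined by two exchanged edges.
\end{enumerate}
Their centralizers have orders $1$, $2$ and $4$. Call an admissible pair \textit{reduced} if it has no such component. By the exponential formula,
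\begin{equation}
\label{eq:R0}
R_0=e^{L_1+L_2+L_3},\qquad
R_m=R_0\sum_{\substack{(H,\sigma)\text{ reduced}\\ k(H)=m}}\frac{W_H}{|\Aut(H,\sigma)|},
\end{equation}
where
\begin{align*}
L_1&=U(e^x-1),& L_2&=\tfrac12U^2(e^x-1),& L_3&=\tfrac14U^2(e^x-1)^2&&\text{in Case I},\\
L_1&=e^{xy}-1,& L_2&=\frac{e^{xy}-1}{2y},& L_3&=\frac{(e^{xy}-1)^2}{4y^2}&&\text{in Case II}.
\end{align*}

The next lemma says that a symmetry without fixed half-edges halves the factorial exponent. Bounding automorphisms through their support is a classical method for random graphs, see~\cite{Bollobas,MW}.

\begin{Lemma}
\label{lm:symmetric}
Let $m\ge1$. A reduced pair with $k(H)=m$ has at most $5m$ vertices and at most $6m$ edges. There is an absolute constant $C$ such that
$$
\sum_{\substack{(H,\sigma)\text{ reduced}\\ k(H)=m}}\frac1{|\Aut(H,\sigma)|}\le C^m m^{m/2}.
$$
\end{Lemma}

\begin{proof}
A stable vertex satisfies $1\le2\kappa_v$, $g_v\le3\kappa_v$ and $n_v\le6\kappa_v$. In a reduced pair every edge has a stable endpoint and every semistable vertex is bivalent. Hence there are at most $2m$ stable vertices, $6m$ edges and $3m$ semistable vertices. In particular $\sum_v(1+g_v+n_v)\le20m$.

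Forget the pairing of the half-edges. What remains is a union of $\sigma$-orbits of vertices with their half-edges. The \textit{type} of an orbit consists of its length $\ell$, the genus $g_v$, and the cycle type of $\sigma^\ell$ on the half-edges at one of its vertices $v$. The type determines the orbit up to isomorphism. Call $\ell(1+g_v+n_v)$ the size of the type. There are at most $h^22^h\le8^h$ types of size $h$. So there are at most $C^m$ sequences of types of total size at most $20m$.

Suppose that there are $a$ orbits of vertices and $b\le12m$ orbits of half-edges. A pairing which commutes with $\sigma$ is determined by an involution of the $b$ orbits and by the partner of one chosen half-edge in each orbit. The number of involutions is at most $2^bb^{b/2}$, and the product of the orbit lengths is at most $2^{12m}$. Thus there are at most $C^mm^{b/2}$ pairings.

The automorphism group of the unpaired structure contains the permutations of orbits of equal type. Consequently the sum in the lemma is at most the sum, over sequences of types, of the number of pairings divided by $a!$. As $1/a!\le e^mm^{-a}$, it suffices to prove
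\begin{equation}
\label{eq:half}
\frac b2-a\le\frac m2 .
\end{equation}

Consider the orbit of a vertex $v$, of length $\ell$, and let $b'$ be the number of orbits of half-edges which it carries. If $\ell=1$, then $b'\le n_v/2$ because no half-edge is fixed, so $b'/2-1\le\kappa_v/2$. If $\ell\ge2$, then $b'\le n_v$, so $b'/2-1\le\kappa_v\le\ell\kappa_v/2$. Summing over the orbits of vertices gives~\eqref{eq:half}.
\end{proof}

\section{Uniform asymptotics of the coefficients}
\label{s:coefficients}

\subsection{The curve of saddle points}

In Case I consider the points $(\xi,\eta)$ given by~\eqref{eq:param:I}. By~\eqref{eq:U} we have $U(\eta)=u$.

In Case II fix $t_1>0$ and consider the points $(\xi,\eta)$ with $\xi=t/\eta$ given by~\eqref{eq:param:II} for $0\le t\le t_1$. At $t=0$ we take the limit values $\xi=2$, $\eta=\theta=0$, $A=2/3$.

In both cases we call this set of points the \textit{saddle curve}. Below, the positive constants $c,C$ and the constants implied by $O$ and $\asymp$ depend at most on $t_1$. In particular they do not depend on the point of the curve.

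Put $\Phi=x^2(1-Q)/2$. Thus $\Phi=x^2-U(y)(e^x-1-x)$ in Case I, and $\Phi=x^2/2-\varphi(xy)/y^3$ in Case II. Direct substitution shows that at $(\xi,\eta)$
\begin{equation}
\label{eq:saddle}
\Phi_x=0,\qquad \Phi=A>0,\qquad \eta\,\Phi_y=-\theta A .
\end{equation}
In Case I the last relation follows from $U'(\eta)=u/(2-u)$ and $u(e^\xi-1-\xi)=\xi(2-u)$. By~\eqref{eq:saddle}, along the curve
\begin{equation}
\label{eq:dA}
d\log A=-\theta\,d\log\eta .
\end{equation}

Let $D=1-Q(\xi,\eta)=2A/\xi^2\in(0,1]$. Let $(X,Y)$ be the random vector with probability generating function $D\cdot P(\xi x,\eta y)$. Since $P=x^2/(2\Phi)$, we get from~\eqref{eq:saddle}
\begin{equation}
\label{eq:moments}
\E X=2,\qquad \E Y=\theta,\qquad \Var X=2|\Phi_{xx}|/D .
\end{equation}
Write $Q=\sum q_{ab}x^ay^b$ and $\pi_{ab}=q_{ab}\xi^a\eta^b/D$. The characteristic function $\chi$ of $(X,Y)$ is given by
\begin{equation}
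\label{eq:chi}
\chi(\alpha,\beta)^{-1}=1+\sum\pi_{ab}\big(1-e^{\ii(a\alpha+b\beta)}\big).
\end{equation}
Finally, put
$$
s=\sqrt{\theta(1+\theta)},\qquad \omega(\beta)=\min\big(\beta^2,|\beta|^{1/2}\big).
$$

\begin{Lemma}
\label{lm:estimates}
The following bounds hold on the saddle curve.
\begin{itemize}
\item[(a)] $\sum a^3\pi_{ab}\le C$, and $\sum b^r\pi_{ab}\le C\theta(1+\theta)^{r-1}$ for $r=2,3$.
\item[(b)] $\sum\pi_{ab}\big(1-\cos(a\alpha+b\beta)\big)\ge c\big(\alpha^2+\omega(s\beta)\big)$ for $|\alpha|,|\beta|\le\pi$.
\item[(c)] $A(1+\theta)\le C$, and $R_mJ\le C^{m+1}m^{m/2}$ for all $m\ge0$.
\item[(d)] $\xi G_x\le C$ and $\eta\,G_y\le C\theta$ for each $G\in\{\log J,L_1,L_2,L_3\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
\textit{Case I.} By~\eqref{eq:param:I},
$$
2-u\asymp D\asymp\xi,\qquad A\asymp\xi^3,\qquad
\rho-\eta\asymp\xi^2,\qquad \theta\asymp\eta/\xi^2 .
$$
Write $U=\sum U_by^b$. The coefficients of $z(y)$ in positive degrees are positive. They are asymptotic to a constant times $b^{-3/2}\rho^{-b}$, by~\cite[Theorem~VII.3]{FS} applied to $z=y+e^z-1-z$. Since $U=1+2z-y$, we get $U_b\asymp b^{-3/2}\rho^{-b}$ for $b\ge1$.

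The first bound in (a) holds because the sum is $O(\xi/D)$. The term $\pi_{10}=\xi/(3D)\ge c$ contributes $c\alpha^2$ to (b). For the remaining parts of (a) and (b) write $\eta=\rho e^{-\delta}$.

If $\delta\ge1$, then $D\asymp1$ and $\eta\asymp\theta\asymp s^2$. The sums $\sum b^r\pi_{ab}$ are $O(\eta)$, and the term $\pi_{01}=\eta/D$ contributes $cs^2\beta^2$ to (b).

If $\delta\le1$, then $D\asymp\delta^{1/2}$ and $\theta\asymp s\asymp1/\delta$. Hence
$$
\sum b^r\pi_{ab}\le C\delta^{-1/2}\sum_{b\ge1}b^{r-3/2}e^{-\delta b}\le C\delta^{-r}.
$$
Put $B=\min(1/\delta,\pi/|\beta|)\ge1$. The terms $\pi_{0b}$ with $b\le B$ contribute to (b) at least
$$
c\,\delta^{-1/2}\beta^2\sum_{1\le b\le B}b^{1/2}
\ge c\,\delta^{-1/2}\beta^2B^{3/2}\ge c\,\omega(s\beta).
$$

Next, $A(1+\theta)=O(\xi)$, and both $J^2=(2-u)/D$ and $R_0$ are bounded. By the size bounds of Lemma~\ref{lm:symmetric}, $W_H\le C^m$ for a reduced pair with $k(H)=m$. So (c) follows from that lemma and~\eqref{eq:R0}.

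For $\log J=\frac12(\log P-\log p)$, assertion (d) follows from~\eqref{eq:moments}. For the $L_i$ it follows from $\eta U'(\eta)\le\eta Q_y=\theta D\le\theta$.

\smallskip
\textit{Case II.} The curve is compact, $Q$ and the $L_i$ are entire, $\xi\asymp D\asymp1$, and $\eta\asymp\theta\asymp t$. This gives (a) and (d).

We have $\pi_{10}\ge c$ and $\pi_{21}\ge c\theta$. Since $|\beta|\le2|\alpha|+\operatorname{dist}(2\alpha+\beta,2\pi\Z)$ and $\theta<2$, these two terms contribute at least $c(\alpha^2+\theta\beta^2)$. This proves (b).

Consider a reduced pair with $k(H)=m$. Each semistable vertex contributes the bounded factor $(e^t-1)/\eta=\nu$ to $W_H$. The stable vertices together contribute at most $e^{2mt}\max(1,\eta)^{3m}$. So (c) follows as in Case I.
\end{proof}

\subsection{A local limit theorem}

Let $\Sigma$ be the covariance matrix of $(X,Y)$. Put
$$
\Delta=\frac{\det\Sigma}{\theta\Var X},\qquad \lambda_k=\max\big(1,s\sqrt k\big),
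$$
with $\Delta=1$ when $\theta=0$. The matrix $\Sigma$ is the Jacobian of $(\E X,\E Y)$ with respect to $(\log\xi,\log\eta)$, and $\E X$ is constant on the saddle curve. Therefore, along the curve,
\begin{equation}
\label{eq:Delta}
\Delta=\frac{d\log\theta}{d\log\eta}.
\end{equation}

By~\eqref{eq:chi},
$$
\Var(\alpha X+\beta Y)=\sum\pi_{ab}(a\alpha+b\beta)^2+(2\alpha+\theta\beta)^2 .
$$
Hence for $\theta>0$ the eigenvalues of the covariance matrix $\Sigma'$ of $(X,Y/s)$ lie between $c$ and $C$. The upper bound is Lemma~\ref{lm:estimates}(a). The lower bound is Lemma~\ref{lm:estimates}(b) with $(\alpha,\beta)\to0$. In particular, on the whole curve,
\begin{equation}
\label{eq:orders}
\Var X\asymp1,\qquad \Delta\asymp1+\theta .
\end{equation}

\begin{Lemma}
\label{lm:llt}
Let $F(x,y)$ be a power series with nonnegative coefficients which converges on the saddle curve.
\begin{itemize}
\item[(i)] For $k\ge5$, for every $n\ge0$ and every point of the curve,
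$$
\eta^n[x^{2k}y^n]FP^k\le\frac{C\,F(\xi,\eta)}{(2A)^k\sqrt k\,\lambda_k},
\qquad
[x^{2k}](FP^k)(x,\eta)\le\frac{C\,F(\xi,\eta)}{(2A)^k\sqrt k}.
$$
\item[(ii)] Suppose that $F>0$, $\xi F_x\le CF$ and $\eta F_y\le C\theta F$ on the curve. Then at the point with $\theta=n/k$, uniformly in $n$ as $k\to+\infty$,
$$
\eta^n[x^{2k}y^n]FP^k\sim
\frac{F(\xi,\eta)}{(2A)^k\sqrt{2\pi k\,\Delta\Var X}}\cdot\frac{n^ne^{-n}}{n!}.
$$
\end{itemize}
\end{Lemma}

\begin{proof}
Assertion (i) is trivial if $F(\xi,\eta)=0$. Otherwise put
$$
\chi_F(\alpha,\beta)=F(\xi e^{\ii\alpha},\eta e^{\ii\beta})/F(\xi,\eta),
$$
so that $|\chi_F|\le1$. Since $\xi^2D=2A$, Fourier inversion gives $\eta^n[x^{2k}y^n]FP^k=F(\xi,\eta)(2A)^{-k}I$, where
$$
I=\frac1{4\pi^2}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}
\chi_F\,\chi^k\,e^{-\ii(2k\alpha+n\beta)}\,d\alpha\,d\beta .
$$
Put $\alpha'=\alpha\sqrt k$ and $\beta'=s\beta\sqrt k$, and note that $\omega(s\beta)\ge\omega(\beta')/k$. By~\eqref{eq:chi} and Lemma~\ref{lm:estimates}(b),
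\begin{equation}
\label{eq:domination}
|\chi|^k\le
\left(1+\frac{c\alpha'^2}k\right)^{-k/2}
\left(1+\frac{c\,\omega(\beta')}k\right)^{-k/2}.
\end{equation}
Each factor decreases with $k$ and is integrable on $\mathbb R$ for $k=5$. Using both factors, we get $|I|\le C/(ks)$ when $s>0$. Using only the first, we get $|I|\le C/\sqrt k$. This proves the first bound in (i). The second follows in the same way by inversion in $\alpha$ alone, at $\beta=0$.

To prove (ii) we may pass to subsequences. So it suffices to treat the case $n\to+\infty$ and the case of constant $n$.

Let $n\to+\infty$, and put $Z=(X-2,(Y-\theta)/s)$. By~\eqref{eq:chi} and Lemma~\ref{lm:estimates}(a) we have $\E X^3\le C$ and $\E Y^3\le C\theta(1+\theta)^2$. Thus
$$
\frac{\E|Z|^3}{\sqrt k}\le C\sqrt{\frac{1+\theta}{k\theta}}=C\sqrt{\frac1n+\frac1k}\to0 .
$$
Fix $\zeta=(\alpha',\beta')$. Taylor's formula gives
$$
\chi^ke^{-\ii(2k\alpha+n\beta)}=\exp\big(-\tfrac12\langle\zeta,\Sigma'\zeta\rangle\big)+o(1).
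$$
Also $|\chi_F-1|\le C(|\alpha|+\theta|\beta|)\to0$, because $\theta\le s$. By~\eqref{eq:domination} and dominated convergence,
$$
I\sim\frac1{2\pi ks\sqrt{\det\Sigma'}}=\frac1{\sqrt{2\pi k\,\Delta\Var X}}\cdot\frac1{\sqrt{2\pi n}} .
$$
Stirling's formula completes this case.

Let $n$ be constant. Then $\eta\asymp\theta=O(1/k)$, and $(\xi,\eta)$ tends to the endpoint of the curve, near which $Q$ is analytic and $D\asymp1$. Hence
$$
\sum_a\pi_{a1}=\theta+O(\theta^2),\qquad
\sum_{b\ge2}b^2\pi_{ab}=O(\theta^2),\qquad
\sum ab\,\pi_{ab}=O(\theta).
$$
It follows that $\Delta\to1$. For fixed $(\alpha',\beta)$ it also follows that
$$
\chi(\alpha,\beta)^{-1}=\chi(\alpha,0)^{-1}+\theta(1-e^{\ii\beta})+o(1/k).
$$
Therefore
$$
\chi^ke^{-2\ii k\alpha}=\exp\big(-\tfrac12\alpha'^2\Var X+n(e^{\ii\beta}-1)\big)+o(1),
$$
and again $\chi_F\to1$. The first factor in~\eqref{eq:domination} justifies passing to the limit in the integral over $\alpha'$ and $\beta\in[-\pi,\pi]$. We obtain $I\sim(2\pi k\Var X)^{-1/2}\,n^ne^{-n}/n!$.
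\end{proof}

\subsection{Large symmetries and disconnected graphs}

\begin{Proposition}
\label{pr:asymptotics}
Take the point of the saddle curve with $\theta=n/k$. As $k\to+\infty$, uniformly in $n$, both $[y^n](T_k-T_{k,0})$ and $[y^n](T_k-S_k)$ are $O(1/k)\cdot[y^n]T_{k,0}$, and
\begin{equation}
\label{eq:general}
[y^n]S_k\sim
\frac{(k-1)!}{2\pi A^k}\cdot\frac1{n!}\left(\frac n{e\eta}\right)^n
R_0\,J\,\sqrt{\frac{D}{\Delta\,|\Phi_{xx}|}}\,,
\end{equation}
where $R_0$, $J$ and $\Phi_{xx}$ are evaluated at $(\xi,\eta)$.
\end{Proposition}

\begin{proof}
Put $M_k=(k-1)!\,A^{-k}$. By Stirling's formula,
\begin{equation}
\label{eq:stirling}
(2k-1)!!\,(2A)^{-k}\sim M_k\sqrt{k/\pi}.
\end{equation}

\textit{Main term.} By Lemma~\ref{lm:estimates}(d) we may apply Lemma~\ref{lm:llt}(ii) to $F=R_0J$. Together with~\eqref{eq:exact}, \eqref{eq:moments} and~\eqref{eq:stirling}, this shows that $[y^n]T_{k,0}$ is asymptotic to the right-hand side of~\eqref{eq:general}. When $\theta=n/k$ we have $\lambda_k^2\asymp(n+1)(1+\theta)$. So~\eqref{eq:orders} and $R_0J\ge1$ give, for large $k$,
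\begin{equation}
\label{eq:lower}
\eta^n[y^n]T_{k,0}\ge c\,M_k/\lambda_k .
\end{equation}
In the upper bounds below the point of the curve, $k$ and $n$ are arbitrary: we do not assume that $\theta=n/k$.

\smallskip
\textit{Terms with $m\ge1$.} Let $j=k-m$. Since all coefficients are nonnegative,
\begin{equation}
\label{eq:trivial}
T_{k,m}(\eta)\le(2j-1)!!\,(2A)^{-j}\,(R_mJ)(\xi,\eta).
\end{equation}
We have $(2k-1)!!/(2j-1)!!\ge k!/j!\ge(k!)^{m/k}\ge(k/e)^m$. By Lemma~\ref{lm:estimates}(c),
$$
T_{k,m}(\eta)\le C\sqrt k\,M_k\left(\frac{CA\sqrt m}k\right)^m .
$$
The quantity $A$ is bounded and $m\le k$. Hence the bracket is at most $\frac12$ once $k\ge k_0$, for some constant $k_0\ge6$. For such $k$,
$$
\sum_{m=2}^kT_{k,m}(\eta)\le C\sqrt k\,M_k\,\frac{A^2}{k^2}\sum_{m\ge2}m\,2^{2-m}
\le\frac{CM_k}{k\lambda_k}.
$$
In the last step we used $\lambda_k\le\sqrt k\,(1+\theta)$ and $A(1+\theta)\le C$. This is what makes the estimate uniform for arbitrarily large $n$.

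For $m=1$, Lemma~\ref{lm:llt}(i) gives $\eta^n[y^n]T_{k,1}\le CM_k/(k\lambda_k)$ as well. In view of~\eqref{eq:lower}, this proves the assertion on $T_k-T_{k,0}$.

Applying Lemma~\ref{lm:llt}(i) to $m=0,1$ and adding the terms with $m\ge2$, we also obtain
\begin{equation}
\label{eq:upper}
\sup_n\,\eta^n[y^n]T_k\le CM_k/\lambda_k\quad(k\ge k_0),
\qquad
T_k(\eta)\le CM_k\quad(k\ge1).
\end{equation}
For $k<k_0$ the second bound follows directly from~\eqref{eq:trivial}, because $A$ is bounded.

\smallskip
\textit{Disconnected graphs.} By~\eqref{eq:disconnected} and~\eqref{eq:upper}, for $k\ge2k_0$,
\begin{multline*}
\eta^n[y^n](T_k-S_k)\le C\sum_{1\le j\le k/2}\frac{M_jM_{k-j}}{\lambda_{k-j}}\\
\le\frac{CM_k}{k\lambda_k}\sum_{1\le j\le k/2}\binom{k-2}{j-1}^{-1}
\le\frac{CM_k}{k\lambda_k}.
\end{multline*}
Comparison with~\eqref{eq:lower} completes the proof.
\end{proof}

\section{Proofs of the main theorems}
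\label{s:proofs}

\subsection{The number of strata}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We evaluate~\eqref{eq:general} in Case I. Since $u(e^\xi-1)=2\xi$, on the saddle curve
\begin{equation}
\label{eq:L:values}
L_1=2\xi,\quad L_2=u\xi,\quad L_3=\xi^2,\quad
J^2D=2-u,\quad |\Phi_{xx}|=u+2\xi-2 .
\end{equation}
Differentiating $u(e^\xi-1)=2\xi$ and using~\eqref{eq:U}, we find
$$
\frac{d\xi}{d\eta}=-\frac{2\xi}{(2-u)(u+2\xi-2)} .
$$
As $\theta=\eta\xi/A$, relations~\eqref{eq:dA} and~\eqref{eq:Delta} give
$$
\Delta=1+\theta-\frac{2\eta}{(2-u)(u+2\xi-2)} .
$$
Substituting these values in~\eqref{eq:general} and using~\eqref{eq:coefficients}, we get~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed:n}]
As $\theta\to0$ we have $u=1+O(\theta)$, $\xi=\tau+O(\theta)$ and $\eta=\theta(\tau-1)(1+O(\theta))$. By~\eqref{eq:dA}, $\log A=\log(\tau^2-\tau)-\theta+O(\theta^2)$. Hence
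$$
A^{-k}\left(\frac n{e\eta}\right)^n
=(\tau^2-\tau)^{-k}\left(\frac k{\tau-1}\right)^ne^{O(n^2/k)} .
$$
The last factor of~\eqref{eq:main} tends to $e^{3\tau+\tau^2}/\sqrt{2\tau-1}$.
\end{proof}

\subsection{The dimension of a stratum}

\begin{proof}[Proof of Theorem~\ref{th:dimension}]
Choose $t_1$ so that $\theta(t_1)>2-\varepsilon$. We evaluate~\eqref{eq:general} in Case II, with $n=d$. On the saddle curve
$$
R_0=\exp\big(e^t-1+\nu/2+\nu^2/4\big),\qquad J^2D=1,\qquad |\Phi_{xx}|=\nu-1 .
$$
From~\eqref{eq:param:II} we compute
$$
\frac{d\log\eta}{d\log t}=\nu-1,\qquad
\frac{d\mu}{d\log t}=\mu(1+\nu-\mu),\qquad
\frac{d\log\theta}{d\mu}=\frac1{(\mu-2)(\mu-3)} .
$$
By~\eqref{eq:Delta},
\begin{equation}
\label{eq:Delta:II}
\Delta\cdot(\nu-1)=\frac{\mu(1+\nu-\mu)}{(\mu-2)(\mu-3)} ,
\end{equation}
and the stated formula follows. At $t=0$ we have $\nu=2$, $\Delta=1$ and $A=2/3$.
\end{proof}

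\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
At $t=\tau$ we have $\eta=1$, $A=\tau^2-\tau$, $\mu=2\tau/(2-\tau)$ and $\nu=2\tau$. Hence $\theta=\theta_0$ and, by~\eqref{eq:Delta:II}, $\theta\Delta=V$. At this point also $R_0/\sqrt{\nu-1}=e^{3\tau+\tau^2}/\sqrt{2\tau-1}$.

Put $h(\theta)=\log A+\theta\log\eta$. Dividing~\eqref{eq:general} by~\eqref{eq:fixed:n}, we get, for $d/k\to\theta_0$,
$$
\frac{|\cG_g^d|}{|\cG_{g,0}|}\sim\frac{e^{-k\,(h(d/k)-h(\theta_0))}}{\sqrt{2\pi Vk}} .
$$
By~\eqref{eq:dA} and~\eqref{eq:Delta}, $h'=\log\eta$ and $h''=1/(\theta\Delta)$. Thus $h'(\theta_0)=0$ and $h''(\theta_0)=1/V$, and Taylor's formula gives the result.
\end{proof}

\subsection{Elliptic vertices and automorphisms}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Choose $\Gamma$ uniformly in $\cG_{g,n}$, and then choose $\sigma$ uniformly in $\Aut\Gamma$. The group $\Aut\Gamma$ is the stabilizer of the decoration in the automorphism group of the core. In Burnside's formula each orbit has total mass one, spread uniformly over the stabilizer. So the law of the core of $\Gamma$, endowed with $\sigma$, is given by the coefficients of $y^n$ in the terms of~\eqref{eq:burnside}.

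Let $H$ be the exceptional part of this pair. By Proposition~\ref{pr:asymptotics}, $k(H)=0$ with probability $1-O(1/g)$. Let $N_1,N_2,N_3$ be the numbers of components of $H$ of the three kinds listed before~\eqref{eq:R0}.

For $s_1,s_2\in[0,1]$, inserting the weight $s_1^{N_1}s_2^{N_2+N_3}$ in $T_{k,0}$ replaces $R_0$ by $\exp(s_1L_1+s_2L_2+s_2L_3)$. By Lemma~\ref{lm:estimates}(d), Lemma~\ref{lm:llt}(ii) still applies. Using~\eqref{eq:L:values}, we obtain
\begin{equation}
\label{eq:pgf}
\E\big(s_1^{N_1}s_2^{N_2+N_3}\big)\to
\exp\big(2\xi(s_1-1)+\xi(u+\xi)(s_2-1)\big).
\end{equation}

Every vertex of $\Gamma$ of positive genus belongs to $H$. So if $k(H)=0$, no vertex has genus greater than one and $N_{\mathit{ell}}=N_1$.

Call an automorphism of $\Gamma$ \textit{elementary} if it only reverses one loop, or only exchanges two parallel edges which are not loops. If $k(H)=0$, then $\sigma$ is a product of $N_2+N_3$ elementary automorphisms with disjoint supports, and in particular $\sigma^2=1$. Here a reversed loop of the core which carries one new vertex becomes a pair of exchanged parallel edges of $\Gamma$.

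By Markov's inequality, with probability tending to $1$ the graph $\Gamma$ is such that more than $\frac34$ of its automorphisms have $k(H)=0$. Fix such a graph. These automorphisms generate $\Aut\Gamma$. If $\sigma$ is one of them, then more than half of the elements $\sigma'\in\Aut\Gamma$ satisfy $\sigma'^2=(\sigma\sigma')^2=1$, and so commute with $\sigma$. Hence $\sigma$ is central. Therefore $\Aut\Gamma$ is abelian and is generated by elementary automorphisms.

Two distinct commuting elementary automorphisms move disjoint sets of half-edges. So the elementary automorphisms form a basis of $\Aut\Gamma\simeq(\Z/2\Z)^{N_{\mathit{sym}}}$. A uniform element contains each of them independently with probability $\frac12$. With $s_3=(1+s_2)/2$, relation~\eqref{eq:pgf} now becomes
$$
\E\big(s_1^{N_{\mathit{ell}}}s_3^{N_{\mathit{sym}}}\big)\to
\exp\big(2\xi(s_1-1)+2\xi(u+\xi)(s_3-1)\big)
$$
for $s_1\in[0,1]$ and $s_3\in[\frac12,1]$. Here $N_{\mathit{sym}}$ is defined arbitrarily on the excluded event.

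Probability generating functions are bounded by $1$ in the unit bidisc. By Montel's theorem and analytic continuation, the convergence holds locally uniformly in the open bidisc. Hence the coefficients converge, which proves the theorem.
\end{proof}

\appendix

\section{Explicit calculation in genus two}
\label{a:genus:two}

We evaluate Proposition~\ref{pr:exact} in Case I for $k=1$ and $y=0$. Every stable graph with $k(\Gamma)=1$ is connected, so $T_1(0)=|\cG_{2,0}|$. Here $U=p=1$ and
$$
R_0=1+\tfrac32x+\tfrac{17}8x^2+\cdots,\qquad
JP=(1-\psi)^{-3/2}=1+\tfrac12x+\tfrac13x^2+\cdots .
$$
Thus $T_{1,0}(0)=\frac{17}8+\frac34+\frac13=\frac{77}{24}$.

The term $T_{1,1}(0)$ is the sum, over stable graphs of genus two, of the proportion of automorphisms which fix no half-edge. These proportions are listed below.

\begin{center}
\smallskip
\begin{tabular}{l|c|c}
Graph&$|\Aut|$&Proportion\\ \hline
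vertex of genus $2$&$1$&$1$\\
vertex of genus $1$ with a loop&$2$&$1/2$\\
two vertices of genus $1$ joined by an edge&$2$&$1/2$\\
vertex of genus $0$ with two loops&$8$&$5/8$\\
vertex of genus $1$ joined to a vertex with a loop&$2$&$0$\\
two loops joined by an edge&$8$&$1/2$\\
two vertices joined by three edges&$12$&$2/3$
\end{tabular}
\smallskip
\end{center}

Their sum is $\frac{91}{24}$, and $\frac{77}{24}+\frac{91}{24}=7$, as it should be.

The convergence in~\eqref{eq:fixed:n} is slow. For $n=0$ and $g=4,5,6,7$, the ratios of the exact values to the right-hand side are approximately $0.23$, $0.30$, $0.37$, $0.44$. This is not surprising: the limit law of $N_{\mathit{ell}}+N_{\mathit{sym}}$ has mean $4\tau+2\tau^2\approx8.2$, which exceeds all these genera.

\end{document}
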